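\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\e}{\mathbf e}
\newcommand{\f}{\mathbf f}
\newcommand{\kk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\title[Magnetic flows and products of circles]{The gyroscopic rolling ball and
magnetic flows on spheres: invariant tori as products of circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dragovi\'c, Gaji\'c, and Jovanovi\'c on the
complete integrability of the $SO(2)\times SO(n-2)$--invariant magnetic flows on
$S^{n-1}$ that describe a rolling ball with a gyroscope. One change of variables splits
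a dense part of the phase space into a symplectic product, and a generic invariant
manifold is a product of circles, one in each factor. The argument treats all dimensions
at once. It uses no Dirac brackets, no reduction to $n=4$, and neither the
Liouville--Arnold theorem nor its noncommutative version. It also shows that the motion
is quasi-periodic in the physical time. We include short proofs of the accompanying
results on Hamiltonization and on the Demchenko case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A ball with a gyroscope and the associated magnetic flow}
The aim of this paper is to give an elementary proof of the integrability of a
nonholonomic system introduced by Dragovi\'c, Gaji\'c, and Jovanovi\'c \cite{DGJ}.
A balanced ball in $\R^n$, $n\ge3$, carries a gyroscope and rolls over a sphere or a
hyperplane, neither slipping nor twisting. Its equations in the body frame are
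\begin{equation}\label{ball}
\dot\kk=[\kk+\kappa,\omega]+\Lambda,\qquad \dot\gamma=-\eps\omega\gamma,\qquad
\omega\in\gamma\wedge\R^n,\qquad \Lambda\perp\gamma\wedge\R^n.
\end{equation}
Here $X\wedge Y=XY^T-YX^T$, the unit vector $\gamma$ is the normal at the contact point,
$\omega\in so(n)$ is the angular velocity, $\kk=\mathbf I\omega$, and $\Lambda\in so(n)$
is the reaction. The constant $\kappa\in so(n)$ is the momentum of the gyroscope, and
$\eps\ne0$ is determined by the radii. As in \cite[Section 8]{DGJ}, we take
\[
\mathbf I(X\wedge Y)=\A X\wedge\A Y,\qquad \A=\diag(a_1,\dots,a_n),\qquad a_i>0.
\]

Set
\[
\cA=\langle\A\gamma,\gamma\rangle,\qquad \N=\eps\cA^{\frac1{2\eps}-1},\qquad
\f=\frac1{\eps^2}\sum_{i<j}\kappa_{ij}\,d\gamma_i\wedge d\gamma_j .
\]
On $T^*S^{n-1}=\{(\gamma,\tilde p)\in\R^{2n}:|\gamma|=1,\
\langle\gamma,\tilde p\rangle=0\}$ consider
\begin{equation}\label{flow}
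h^*=\frac12\cA^{1-\frac1\eps}\langle\tilde p,\A^{-1}\tilde p\rangle,\qquad
\Omega_*=d\langle\tilde p,d\gamma\rangle+\N\f,\qquad i_{X_{h^*}}\Omega_*=-dh^*.
\end{equation}
When $\N\f$ is closed, $\Omega_*$ is symplectic and the flow of $X_{h^*}$ is a
\emph{magnetic geodesic flow}. We denote its time by $\tau$, and $d/d\tau$ by a prime.
The physical time $t$ is given by $d\tau=\N dt$.

We use the usual notion of integrability (see \cite{Ne,MF}).

\begin{dfn}\label{def}
Let $\mathcal F$ be a family of first integrals of a Hamiltonian system with $d$ degrees
of freedom, which contains the Hamiltonian and spans a Lie algebra. The system is
\emph{completely integrable in the noncommutative sense} if, on an open dense set,
$\mathcal F$ has rank $2d-r$ and there are $r$ independent functions of these integrals
that commute with all of $\mathcal F$. For $r=d$ it is \emph{Liouville integrable}.
\end{dfn}

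\subsection{Outline and results of the paper}
The main theorem of \cite{DGJ} (Theorem 8.2 in the arXiv numbering) states that
\eqref{flow} is completely integrable for $a_1=a_2\ne a_3=\dots=a_n$ and
$\kappa=\kappa_{12}\e_1\wedge\e_2$, and describes the generic invariant manifolds.
Its proof, the only one we know of, writes the flow by means of a Dirac bracket and
checks the integrals by differentiation. It then uses the Liouville--Arnold theorem for
$n=3,4$. For $n\ge5$ it rotates each trajectory into $T^*S^3$, compares the level sets,
and applies the Nekhoroshev--Mishchenko--Fomenko theorem.

In Section \ref{sec:int} we replace all these steps by two formulas, \eqref{split} and
\eqref{ham}. From them one reads off the integrals, their independence, the tori, their
isotropy, and the linearity of the flow (Theorem \ref{main}). That section depends only
on the definitions above. It also specifies which level sets are generic, and it allows
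$a_1=a_3$.

The other sections recover the companion results of \cite{DGJ}. In Section \ref{sec:ham}
we pass from \eqref{ball} to \eqref{flow} directly (Theorem 8.1 there). In Section
\ref{sec:dem} we treat the Demchenko case (Theorems 9.1--9.4 there). In Section
\ref{sec:gen} we derive the general Hamiltonization criterion (Theorem 5.1 there) from
one identity.

The tools are classical. Polar coordinates are used in \cite[Section 9]{DGJ} for the
quadratures on the round spheres $S^2$ and $S^3$. Reduction by a product of orthogonal
groups to an effective potential is used by Dullin and Han{\ss}mann \cite{DH} for the
degenerate Neumann system. Absorbing an exact magnetic form into the momenta is standard
(see, e.g., \cite{BKM}). For $\kappa=0$, the multiplier $\N$ is due to Jovanovi\'c
\cite{Jo}, and the integrability to Gaji\'c and Jovanovi\'c \cite{GJ}. Fass\`o,
Garc\'ia-Naranjo, and Montaldi \cite{FGM} showed, for the symmetric Veselova top, that
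periodic reduced dynamics gives quasi-periodicity in the physical time. The round sphere
with an arbitrary $\kappa$ is a different problem, studied in \cite{DGJ2} and solved in
\cite{BKM,DGJ3}. We do not reprove those results.

\section{Hamiltonization of the rolling ball}\label{sec:ham}

The constraint and the second equation in \eqref{ball} give
$\omega=\eps^{-1}\gamma\wedge\dot\gamma$. Put
\[
\lambda=\cA^{-1}\langle\A\gamma,\dot\gamma\rangle,\qquad
p=-\eps^{-1}\kk\gamma=\eps^{-2}\cA\,\A(\dot\gamma-\lambda\gamma),\qquad \tilde p=\N p.
\]
Since $\dot\gamma=\N\gamma'$, the map $\gamma'\mapsto\tilde p$ is the Legendre
transformation of the metric
\begin{equation}\label{metric}
ds^2=\cA^{\frac1\eps-2}\big(\cA\langle\A d\gamma,d\gamma\rangle
-\langle\A\gamma,d\gamma\rangle^2\big).
\end{equation}
The formula for $p$ also gives
\begin{equation}\label{first}
\gamma'=\frac{\partial h^*}{\partial\tilde p}+\frac\lambda\N\gamma,\qquad
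\langle p,\dot\gamma\rangle=\langle\tilde p,\gamma'\rangle=2h^*,\qquad
\kk=\eps\cA^{-1}\A\gamma\wedge p.
\end{equation}

As for the Veselova top (see \cite{FGM}), we eliminate the reaction by applying the
matrix equation to $\gamma$. The condition on $\Lambda$ means $\Lambda\gamma=0$. Write
$\equiv$ for equality modulo $\R\gamma$. Since $\omega$ maps $\gamma^\perp$ into
$\R\gamma$, the first equation in \eqref{ball} is equivalent to
$\dot\kk\gamma\equiv-\eps^{-1}(\kk+\kappa)\dot\gamma$, that is, to
\[
\dot p\equiv\frac{1-\eps}{\eps^2}\kk\dot\gamma+\frac1{\eps^2}\kappa\dot\gamma
=\Big(\frac1\eps-1\Big)\Big(\frac{2h^*}{\cA}\A\gamma-\lambda p\Big)
+\frac1{\eps^2}\kappa\dot\gamma .
\]
As $\dot\N/\N=(\frac1\eps-2)\lambda$, we obtain
\begin{equation}\label{second}
\tilde p'=\dot p+\Big(\frac1\eps-2\Big)\lambda p\equiv
-\frac{\partial h^*}{\partial\gamma}-\frac\lambda\N\tilde p+\frac\N{\eps^2}\kappa\gamma'.
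\end{equation}
By \eqref{first} and \eqref{second}, the contraction of $(\gamma',\tilde p')$ with
$\Omega_*$ differs from $-dh^*$ by multiples of $d\langle\gamma,\tilde p\rangle$ and
$d\langle\gamma,\gamma\rangle$. These vanish on $T^*S^{n-1}$. Finally, if
$a_3=\dots=a_n$, then $\N$ is a function of $\gamma_1,\gamma_2$ on the sphere, so
$\N\,d\gamma_1\wedge d\gamma_2$ is closed. We have proved the following statement.

\begin{thm}
The substitution $d\tau=\N dt$, $\tilde p=\N p$ takes \eqref{ball} to \eqref{flow}.
If $\N\f$ is closed, in particular if $a_3=\dots=a_n$ and
$\kappa=\kappa_{12}\e_1\wedge\e_2$, this is a magnetic geodesic flow of the metric
\eqref{metric}.
\end{thm}

\section{Integrability of the $SO(2)\times SO(n-2)$--invariant flows}\label{sec:int}

\subsection{The symplectic splitting}
Let $a_1=a_2$, $a_3=\dots=a_n$, and $\kappa=\kappa_{12}\e_1\wedge\e_2$. With
$u=\gamma_1^2+\gamma_2^2$ we have $\cA=a_3+(a_1-a_3)u$. Define
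\begin{gather*}
W(u)=\frac1{2\eps}\int_0^u\big(a_3+(a_1-a_3)s\big)^{\frac1{2\eps}-1}ds,\\
\Phi_{12}=\gamma_1\tilde p_2-\gamma_2\tilde p_1+\kappa_{12}W(u),\qquad
\Phi_{ij}=\gamma_i\tilde p_j-\gamma_j\tilde p_i\quad(i,j\ge3),
\end{gather*}
and let $M=(\Phi_{ij})_{i,j\ge3}\in so(n-2)$. For $a_1\ne a_3$ we have
$W=\cA^{1/(2\eps)}/(a_1-a_3)+\mathrm{const}$. Thus, up to an additive constant, these are
the functions considered in \cite{DGJ}.

Let $\xi=(\cos\varphi,\sin\varphi)$ and $\xi^\perp=(-\sin\varphi,\cos\varphi)$. In
$\R^n=\R^2\oplus\R^{n-2}$ write
\[
\gamma=(\sin\vartheta\,\xi,\ \cos\vartheta\,\eta),\qquad
\tilde p=\Big(P\cos\vartheta\,\xi+\frac{L\,\xi^\perp}{\sin\vartheta},\
-P\sin\vartheta\,\eta+\frac{\zeta}{\cos\vartheta}\Big),
\]
where $\vartheta\in I=(0,\pi/2)$, $|\eta|=1$, and $\zeta\perp\eta$. Put $J=|\zeta|$.
\emph{For $n=3$ we take $I=(0,\pi)$ and $\eta=1$, and omit everything that refers to
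$\zeta$, $J$, $M$, or the third factor below.} These variables cover an open dense set
$U\subset T^*S^{n-1}$. Outside $U$, one of the two components of $\gamma$ vanishes (the
first one if $n=3$), and so
\begin{equation}\label{cover}
\{\Phi_{12}\ne0,\ M\ne0\}\subset U.
\end{equation}

We have $u=\sin^2\vartheta$ and $d\gamma_1\wedge d\gamma_2=\frac12du\wedge d\varphi$.
Hence
\begin{gather*}
\langle\tilde p,d\gamma\rangle=P\,d\vartheta+L\,d\varphi+\langle\zeta,d\eta\rangle,\qquad
\N\f=\kappa_{12}\,dW\wedge d\varphi,\\
\Phi_{12}=L+\kappa_{12}W,\qquad M=\eta\wedge\zeta,\qquad
J^2=\sum_{3\le i<j}\Phi_{ij}^2.
\end{gather*}
Use $\Phi_{12}$ as a coordinate in place of $L$. Then
\begin{equation}\label{split}
U=T^*I\times T^*S^1\times T^*S^{n-3},\qquad
\Omega_*=dP\wedge d\vartheta+d\Phi_{12}\wedge d\varphi+d\langle\zeta,d\eta\rangle,
\end{equation}
and
\begin{equation}\label{ham}
h^*=K(\vartheta)P^2+V(\vartheta;\Phi_{12},J),
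\end{equation}
where
\[
K=\frac{\cA^{2-\frac1\eps}}{2a_1a_3},\qquad
V=\frac{\cA^{1-\frac1\eps}}2\Big(\frac{(\Phi_{12}-\kappa_{12}W)^2}{a_1\sin^2\vartheta}
+\frac{J^2}{a_3\cos^2\vartheta}\Big).
\]

\subsection{The invariant tori}
Let $F=(h^*,\Phi_{12},M)$. We call a level set $F=(E,c,M_0)$ \emph{generic} if $c\ne0$,
$M_0\ne0$, and $E$ is not a critical value of $\vartheta\mapsto V(\vartheta;c,J)$.

\begin{thm}\label{main}
Let $a_1=a_2$, $a_3=\dots=a_n$, and $\kappa=\kappa_{12}\e_1\wedge\e_2$. The magnetic
geodesic flow \eqref{flow} is completely integrable by means of $h^*$, $\Phi_{12}$, and
$\Phi_{ij}$, $3\le i<j\le n$. The generic level sets fill an open dense set of full
measure. Their connected components are:
\begin{itemize}
\item[(i)] for $n=3$, Lagrangian $2$-tori, and the flow is Liouville integrable;
\item[(ii)] for $n=4$, Lagrangian $3$-tori, and the flow is Liouville integrable;
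\item[(iii)] for $n\ge5$, isotropic $3$-tori, and the flow is integrable in the
noncommutative sense.
\end{itemize}
On each torus the motion is linear in $\tau$ in suitable angular coordinates. The same
holds, with other angles, for the physical time $t$.
\end{thm}

\begin{proof}
\emph{Integrals.} By \eqref{split}, $X_{\Phi_{12}}=\partial_\varphi$, while for $J\ne0$
the field $X_J$ generates the unit speed geodesic flow on the third factor. Its orbits
are the circles
\begin{equation}\label{circle}
\eta=\cos\psi\,e+\sin\psi\,\hat e,\qquad \zeta=J(-\sin\psi\,e+\cos\psi\,\hat e),
\end{equation}
with $e,\hat e$ orthonormal, on which $X_J=\partial_\psi$ and $M=J\,e\wedge\hat e$.
This matrix determines $J$ and the oriented plane of $e,\hat e$, so the circles
\eqref{circle} are exactly the nonzero fibers of $M$ in $T^*S^{n-3}$. By \eqref{ham},
\begin{equation}\label{field}
X_{h^*}=\frac{\partial h^*}{\partial P}\partial_\vartheta
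-\frac{\partial h^*}{\partial\vartheta}\partial_P
+\frac{\partial V}{\partial\Phi_{12}}\partial_\varphi+\frac{\partial V}{\partial J}X_J .
\end{equation}
Thus $X_{h^*}$, $X_{\Phi_{12}}$, and $X_J$ all preserve $F$. By continuity, $h^*$,
$\Phi_{12}$, and $J^2$ commute with the components of $F$ everywhere. The entries of $M$
are the usual angular momenta on $T^*S^{n-3}$ and span the Lie algebra $so(n-2)$.

\emph{Tori.} A generic level set lies in $U$ by \eqref{cover}, so it is the product
\[
\{KP^2+V=E\}\times\{\Phi_{12}=c\}\times\{M=M_0\}
\]
of subsets of the three factors. The last two are circles. Since $W(0)=0$, $c\ne0$, and
$J\ne0$, the function $V$ tends to $+\infty$ at both ends of $I$. The first set is
therefore compact. It is a regular level curve, because $E$ is not a critical value of
$V$, and so it is a finite union of circles. Hence every component $\mathcal T$ of the
level set is a torus of dimension $r=3$, or $r=2$ if $n=3$. It is isotropic, as is any
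product of curves lying in different factors of a symplectic product.

The fields $X_{h^*}$, $X_{\Phi_{12}}$, $X_J$ are independent on $\mathcal T$ by
\eqref{field}. The map $M$ has constant rank on $\{\zeta\ne0\}\subset T^*S^{n-3}$, since
it is equivariant under $O(n-2)$ and dilations of $\zeta$, which together act
transitively. Thus $dM$, $d\Phi_{12}$, and then $dh^*$ cut out exactly the tangent lines
of the three circles. So $\ker dF=T\mathcal T$, and $F$ has rank $2(n-1)-r$, as
Definition \ref{def} requires. For $n=3,4$ we have $r=n-1$.

\emph{Linear flow.} On $\mathcal T$, the point $(\vartheta,P)$ runs around the first
circle with some period $T$. Take $2\pi\tau/T$ as the angle on that circle. By
\eqref{field}, $\varphi'$ and $\psi'$ depend only on $\vartheta$. Each is therefore its
mean value plus the derivative of a smooth function on the first circle. Subtracting
these functions from $\varphi$ and $\psi$ gives angles that rotate uniformly. Since $\N$
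depends only on $\vartheta$, the same argument applies to $\N X_{h^*}$, that is, to the
time $t$.

\emph{Genericity.} For $c\ne0$ and $M_0\ne0$, the function $V$ is analytic and proper on
$I$, so it has finitely many critical values below any bound. If only $P$ varies, the
nongeneric points therefore form a discrete set. Hence the generic points have full
measure and are dense. The nongeneric points form $F^{-1}(F(Z))$, where
\[
Z=\{\Phi_{12}=0\}\cup\{M=0\}\cup\{P=\partial V/\partial\vartheta=0\}.
\]
The set $Z$ is closed by \eqref{cover}, and $F$ is proper because $h^*$ is. So
$F^{-1}(F(Z))$ is closed.
\end{proof}

\section{The Demchenko case without twisting}\label{sec:dem}

\subsection{Two gyroscopic terms in $\R^4$}
Let $n=4$, $a_1=a_2$, $a_3=a_4$, and
$\kappa=\kappa_{12}\e_1\wedge\e_2+\kappa_{34}\e_3\wedge\e_4$. With
$\eta=(\cos\psi,\sin\psi)$ we have $d\gamma_3\wedge d\gamma_4=-\frac12du\wedge d\psi$.
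Thus
\[
\N\f=dW\wedge(\kappa_{12}\,d\varphi-\kappa_{34}\,d\psi)
\]
is closed on a dense set, and hence everywhere. Put $\widehat W=W(1)-W(u)$ and redefine
\[
\Phi_{34}=\gamma_3\tilde p_4-\gamma_4\tilde p_3+\kappa_{34}\widehat W.
\]
Then \eqref{split} holds with the last term $d\Phi_{34}\wedge d\psi$, and \eqref{ham}
holds with $(\Phi_{34}-\kappa_{34}\widehat W)^2$ in place of $J^2$. Since $\widehat W$
vanishes at $u=1$, the inclusion \eqref{cover} and the growth of $V$ persist when
$\Phi_{12}\Phi_{34}\ne0$. The proof of Theorem \ref{main} applies with $\Phi_{34}$ in the
roles of both $M$ and $J$, the third circle being $\Phi_{34}=\mathrm{const}$. This gives:

\begin{thm}
For $n=4$, $a_1=a_2$, $a_3=a_4$, and
$\kappa=\kappa_{12}\e_1\wedge\e_2+\kappa_{34}\e_3\wedge\e_4$, the flow \eqref{flow} is
Hamiltonian and Liouville integrable, with the integrals $h^*$, $\Phi_{12}$, $\Phi_{34}$.
\end{thm}

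\subsection{Elliptic quadratures}
In the Demchenko case all $a_i$ are equal. Then $\N$ and $K$ are constant, and $W=bu$
with a constant $b$. From $\vartheta'=2KP$ we get $(u')^2=16K^2u(1-u)P^2$. For $n=4$,
equation \eqref{ham} becomes
\[
\frac{(u')^2}{16K^2}=\frac EK\,u(1-u)-(1-u)(\Phi_{12}-\kappa_{12}bu)^2
-u\big(\Phi_{34}-\kappa_{34}b(1-u)\big)^2.
\]
For $n=3$ the last term is absent. The right-hand side is a polynomial of degree at most
three in $u$. So $u$ is an elliptic function of time, possibly degenerate, and the angles
follow from \eqref{field} by quadratures.

\section{Chaplygin multipliers for general gyroscopic systems}\label{sec:gen}

The preceding sections do not need the general criterion of \cite{DGJ}, but it also has a
short proof. We compare two $2$-forms modulo a form annihilated by the dynamics. This
idea is due to Stanchenko (see \cite{EKMR}). Condition (e) below is the
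$\phi$-simplicity of Garc\'ia-Naranjo and Marrero \cite{GM}.

Let $S$ be an $m$-dimensional manifold with a metric $\mathbf g$, a potential $v$, a
$2$-form $\f$, and a skew-symmetric $(1,2)$-tensor $\mathbf C$. The reduced gyroscopic
Chaplygin system is the vector field $X$ on $T^*S$ defined by
$i_X(d\theta+\sigma+\f)=-dh$, where
\[
h=\tfrac12(p,\mathbf g^{-1}p)+v,\qquad \theta=\sum_ip_i\,dx_i,\qquad
\sigma=\sum_{i<j}\sum_kC^k_{ij}p_k\,dx_i\wedge dx_j.
\]
Its nonholonomic force term is $\Pi=-i_X\sigma$. Now let $\N$ be any nowhere vanishing
function on $S$ with $d(\N\f)=0$, and put $\alpha=d\N/\N$. Then
$\Omega_*=d(\N\theta)+\N\f$ is the twisted canonical form in the variables
$(x,\tilde p=\N p)$.

\begin{thm}
Consider the following conditions:
\begin{itemize}
\item[(a)] in the time $d\tau=\N dt$, the system is Lagrangian, with the Lagrangian
$\frac12\N^2\mathbf g(x',x')-v$ and the magnetic form $\N\f$;
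\item[(b)] $\N^{-1}X$ is the Hamiltonian vector field of $h$ with respect to $\Omega_*$;
\item[(c)] $\Pi=(p,\dot x)\,\alpha-\alpha(\dot x)\,p$;
\item[(d)] $\N(d\theta+\sigma+\f)$ is closed and $\sigma=\alpha\wedge\theta$;
\item[(e)] $\mathbf C(Y,Z)=\alpha(Y)Z-\alpha(Z)Y$.
\end{itemize}
Then {\rm(d)}$\Leftrightarrow${\rm(e)}$\Rightarrow${\rm(c)}$\Leftrightarrow${\rm(b)}%
$\Leftrightarrow${\rm(a)}. If {\rm(b)} holds, $X$ preserves the measure
$\N^{m-1}(d\theta)^m$. For $m=2$, the invariance of this measure is equivalent to each of
the five conditions.
\end{thm}

\begin{proof}
Put $\beta=\sigma-\alpha\wedge\theta$. Condition (e) says that $\beta=0$, and (c) says
that $i_X\beta=0$. The identity
\[
\N(d\theta+\sigma+\f)=\Omega_*+\N\beta
\]
gives (d)$\Leftrightarrow$(e). Its contraction with $\N^{-1}X$ gives
(b)$\Leftrightarrow$(c). The Legendre transformation $\tilde p=\N^2\mathbf g(x')$ gives
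(a)$\Leftrightarrow$(b). Since $\Omega_*^m=\N^m(d\theta)^m$, condition (b) implies
$\mathcal L_X\big(\N^{m-1}(d\theta)^m\big)=d\,i_{\N^{-1}X}\Omega_*^m=0$.

For $m=2$ we always have $\sigma=\alpha_0\wedge\theta$, where
$\alpha_0=C^2_{12}dx_1-C^1_{12}dx_2$. Thus
$\Pi=(p,\dot x)\alpha_0-\alpha_0(\dot x)p$. The other terms of $X$ are divergence free,
so $\operatorname{div}X=\sum_i\partial\Pi_i/\partial p_i=-\alpha_0(\dot x)$ and
$\operatorname{div}(\N X)=\N(\alpha-\alpha_0)(\dot x)$. Invariance of the measure
therefore gives $\alpha=\alpha_0$, that is, $\beta=0$.
\end{proof}

\end{document}
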